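\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}
\hypersetup{hidelinks}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}

\title{Algorithmic thresholds for powers of cycles and other large subgraphs of sparse random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The square of a Hamilton cycle appears in $G_{n,p}$ at $p=(1+o(1))\sqrt{e/n}$, but the known methods for constructing it need a larger density. We show that such a loss is unavoidable for stable algorithms, a class that contains polynomials of low degree. For $k\ge2$ and $1\le np^k\le(\log n)^{1-\eps}$, a depth-first search finds the $k$-th power of a path that misses at most $(1+o(1))p^{-k}$ vertices, and no stable algorithm misses fewer than $(1-o(1))p^{-k}$. We also account for two exponents at which embedding schemes have stopped: (1) the threshold for stably embedding a typical $\Delta$-regular graph is $n^{-1/(\Delta-1)+o(1)}$, although copies exist from $n^{-2/\Delta+o(1)}$ on, and (2) no stable algorithm finds a triangle factor for $p\ll n^{-3/5}$, although one exists from $n^{-2/3+o(1)}$ on.
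\end{abstract}

\section{Introduction}

The $k$-th power of a path or cycle is obtained by joining all vertices at distance at most $k$. P\'osa asked in 1962 whether minimum degree $2n/3$ forces the square of a Hamilton cycle, and Koml\'os, S\'ark\"ozy and Szemer\'edi~\cite{KSS} confirmed this for large $n$. Noever and Steger~\cite{NS} proved a sparse analogue: for $p=n^{-1/2+\eps}$, a.a.s.\ every subgraph of $G_{n,p}$ with minimum degree $(2/3+\eps)np$ contains the square of an almost spanning cycle. Higher powers were treated by \v{S}kori\'c, Steger and Truji\'c~\cite{SST}.

Noever and Steger point out that a greedy embedding of a graph with maximum degree $\Delta$ breaks down at $p=n^{-1/\Delta}$, and they pass this point by looking ahead. How far can such schemes go? In three central problems they have stopped well short of what non-constructive arguments give.

\begin{itemize}
\item The $k$-th power of a Hamilton cycle exists once $np^k\to\infty$ \cite{Riordan,KNP}, and its square already for $np^2\ge e+\eps$ \cite{Zhukovskii}. The algorithm of Nenadov and \v{S}kori\'c~\cite{NeSk} needs $np^k\ge C\log^8n$.

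\item For graphs of maximum degree $\Delta$, the schemes of Conlon, Ferber, Nenadov and \v{S}kori\'c~\cite{CFNS} and of Allen and B\"ottcher~\cite{AB} end at $n^{-1/(\Delta-1)+o(1)}$. A typical $\Delta$-regular graph is present from $n^{-2/\Delta+o(1)}$ on~\cite{FKNP}. The recent container lemma of Campos and Cheng~\cite{CC} gives Ramsey and universality theorems at $n^{-2/(\Delta+2)+o(1)}$ \cite{CDMM,CMMR}.

\item A $K_r$-factor exists from $n^{-2/r+o(1)}$ on \cite{JKV}. Krivelevich's absorbing construction~\cite{Kri} needs $p\ge Cn^{-2r/((r-1)(r+2))}$, which is $Cn^{-3/5}$ for triangles. Delcourt, Kelly and Postle~\cite{DKP} remark that absorption appears to face a barrier here.
\end{itemize}

The aim of this paper is to show that each of these gaps reflects an obstruction in the random graph itself. We fix a family of graphs on $[n]$, the \emph{targets}, and write $\ell$ for the least number of edges of a target. An \emph{algorithm} is any map that takes $G=G_{n,p}$ and an independent random seed and returns a graph. It \emph{succeeds} if it returns a target contained in $G$. Its running time is not restricted. Let $G^\sigma$ be obtained from $G$ by resampling each pair independently with probability $\sigma$.

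\begin{definition}\label{def:stable}
Run an algorithm with the same seed on $G$ and on $G^{M/\ell}$. It is \emph{$g$-stable} if, for every constant $M$, the probability that both runs succeed and their outputs differ in more than $g$ edges tends to $0$.
\end{definition}

Noise of rate $M/\ell$ hits only about $M$ edges of the output, whereas $g$ will be large, in some cases linear in $n$. So this is a mild requirement. In particular it is met by rounded polynomials of degree $o(g)$ (Lemma~\ref{lem:poly}), a standard model for efficient algorithms on random inputs~\cite{GJW}.

Our first result determines how long a power of a path can be found.

\begin{theorem}\label{thm:powers}
Let $k\ge2$ and $0<\eps<1$, and suppose that $1\le np^k\le(\log n)^{1-\eps}$.
\begin{enumerate}[(a)]
\item A polynomial time algorithm a.a.s.\ finds in $G_{n,p}$ the $k$-th power of a path on at least $n-(1+\eps)p^{-k}$ vertices.
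\item Every $(\eps p^{-k}/2)$-stable algorithm finds the $k$-th power of a path or cycle on at least $n-(1-\eps)p^{-k}$ vertices with probability $o(1)$.
\end{enumerate}
\end{theorem}

Thus for $p=C/\sqrt n$ with $C>\sqrt e$ the square of a Hamilton cycle exists, a simple search covers a $(1-C^{-2})$-fraction of the vertices, and polynomials of degree $o(n)$ do no better. It is observed in~\cite{NS} that an adversary can keep $\Theta(p^{-2})$ vertices out of every square of a cycle. In the range of Theorem~\ref{thm:powers}, stable algorithms suffer a loss of this order with no adversary present.

For regular graphs the gap is polynomial, and both bounds hold within the class of stable algorithms.

\begin{theorem}\label{thm:regular}
For all $\Delta\ge3$ and $\eps>0$ there is $\delta>0$ such that the following holds for almost every $\Delta$-regular graph $H$ on $h\ge\log^2n$ vertices.
\begin{enumerate}[(a)]
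\item If $h\le n/\log n$ and $p\ge n^{-1/(\Delta-1)+\eps}$, then an $o(h)$-stable polynomial time algorithm a.a.s.\ finds a copy of $H$ in $G_{n,p}$.
\item If $h\le n$ and $p\le n^{-1/(\Delta-1)-\eps}$, then every $\delta h$-stable algorithm finds a copy of $H$ with probability $o(1)$.
\end{enumerate}
\end{theorem}

For clique factors the obstruction reaches Krivelevich's bound.

\begin{theorem}\label{thm:factors}
Let $r\ge3$ divide $n$ and let $p\ll n^{-2r/((r-1)(r+2))}$. Then every $p^{-1}$-stable algorithm finds a $K_r$-factor in $G_{n,p}$ with probability $o(1)$.
\end{theorem}

An algorithm that works in all subgraphs of large minimum degree works in particular in $G_{n,p}$. The lower bounds therefore also apply to constructive proofs of resilience theorems.

Our proofs belong to the overlap gap method of Gamarnik and Sudan~\cite{GS}, which Rahman and Vir\'ag~\cite{RV} and Wein~\cite{Wein} used to locate the algorithmic threshold for independent sets. The chains in Definition~\ref{def:chain} are modelled on those of Wein. The use of a stationary resampling process and positive correlation follows Huang and Sellke~\cite{HS}. We are not aware of earlier results of this kind for spanning or almost spanning subgraphs. The main difficulty is that an algorithm may build absorbers in advance and later switch them at no cost. The core of Theorem~\ref{thm:powers}(b) is an encoding which shows that it cannot afford enough of them.

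The lower bounds are unconditional, but they concern stable algorithms only. They are evidence, not proof, that no polynomial time algorithm exists, and there are easy problems with overlap gaps~\cite{LS}. We do not show that the search in Theorem~\ref{thm:powers}(a), or the constructions in \cite{Kri,NeSk}, can be made stable. It would be interesting to do so, and to find the power of $\log n$ at which powers of Hamilton cycles become accessible.

\section{Proof}

We identify graphs with their edge sets. Logarithms are natural, and implicit constants may depend on $k,\Delta,r$ and $\eps$. In the $p$-biased Fourier basis, every real function $f$ of the graph satisfies
\begin{equation}\label{eq:fourier}
\E f(G)f(G^\sigma)=\sum_S(1-\sigma)^{|S|}\hat f(S)^2 .
\end{equation}
This has two immediate consequences.

\begin{lemma}\label{lem:both}
An algorithm that succeeds with probability $\pi$ succeeds on both $G$ and $G^\sigma$ with probability at least $\pi^2$.
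\end{lemma}
\begin{proof}
For a fixed seed apply \eqref{eq:fourier} to the indicator of success and keep the term $S=\emptyset$. Then average over the seed using Jensen's inequality.
\end{proof}

\begin{lemma}\label{lem:poly}
Let $f(G)\in\mathbb R^{\binom n2}$ be a vector of polynomials of degree at most $D$ in the edge indicators, with coefficients depending on the seed, such that $\E\|f(G)\|_2^2=O(\ell)$. Suppose that the output $S$ of an algorithm satisfies $\|f(G)-\one_S\|_2^2\le g/9$ whenever it succeeds. If $D=o(g)$, then the algorithm is $g$-stable. The same holds if instead $\|f(G)-\one_S\|_\infty\le1/3$ whenever it succeeds.
\end{lemma}
\begin{proof}
By \eqref{eq:fourier}, $\E\|f(G)-f(G^\sigma)\|_2^2\le2\sigma D\,\E\|f(G)\|_2^2$, which is $o(g)$ for $\sigma=M/\ell$. So a.a.s.\ $\|f(G)-f(G^\sigma)\|_2^2\le g/9$. Under either assumption, two successful outputs then differ in at most $g$ edges.
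\end{proof}

The plan for the lower bounds is to let the random graph evolve slowly. A stable algorithm then yields a slowly moving target, which has to keep acquiring new edges because its old ones disappear. The next definition measures the cost of this.

\begin{definition}\label{def:chain}
A \emph{$g$-chain} of length $j$ is a sequence of targets $S_0,\dots,S_j$ in which every $S_i$ with $i\ge1$ has more than $g$ and at most $2g$ edges outside $S_0\cup\dots\cup S_{i-1}$. We write
\[
Z_j=\sum p^{|S_0\cup\dots\cup S_j|},
\]
where the sum is over all $g$-chains of length $j$.
\end{definition}

We need three lemmas about chains. The first says that it suffices to bound $Z_j$. It is proved in Section~\ref{sec:barrier}.

\begin{lemma}\label{lem:barrier}
Let $K$ be a constant and suppose that all targets have between $\ell$ and $K\ell$ edges. Let $g$, $B$ and the integer $m$ satisfy
\[
\log n\ll g\le\ell/2,\qquad \ell+mg\le KB,\qquad B\le n^3,\qquad pB\ll\ell .
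\]
If $Z_j\le e^B$ for all $j<m$ and $Z_m\le e^{-B}$, then every $g$-stable algorithm succeeds with probability $o(1)$.
\end{lemma}

The second lemma bounds $Z_j$ for powers of paths and cycles. Its proof is deferred to Section~\ref{sec:powers}.

\begin{lemma}\label{lem:powers}
Let $k,\eps,p$ be as in Theorem~\ref{thm:powers}, and set $L=np^k$ and $g=\eps p^{-k}/2$. Let the targets be the $k$-th powers of paths and cycles on at least $n-(1-\eps)p^{-k}$ vertices. If $m=O(L\log(eL))$, then for all $j\le m$
\[
Z_j\le\exp\Big(n\log L+O(\log n)-\frac{j\eps g}{3k}\Big).
\]
\end{lemma}

The third deals with regular graphs. Call a graph on $h$ vertices \emph{$(\eta,\beta)$-sparse} if every set $W$ of at most $\beta h$ vertices spans at most $(1+\eta)|W|$ edges. It is well known that for every $\eta>0$ there is $\beta>0$ such that almost every $\Delta$-regular graph is $(\eta,\beta)$-sparse and connected; see \cite[Section~4.6]{HLW}.

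\begin{lemma}\label{lem:regular}
For all $\Delta\ge3$ and $\eps>0$ there is $\eta>0$ such that the following holds for all constants $\beta>0$ and $m$. Let the targets be the copies of an $(\eta,\beta)$-sparse $\Delta$-regular graph $H$ on $h\ge\log^2n$ vertices, let $g=\beta h/8$ and let $p\le n^{-1/(\Delta-1)-\eps}$. Then $Z_j\le n^{h-j\eps g/3}$ for $j\le m$ and large $n$.
\end{lemma}
\begin{proof}
Choose $\eta\le1/4$ with $1/(\Delta-1-4\eta)\le1/(\Delta-1)+\eps/2$. Clearly $Z_0\le n^h$. Fix $S_0,\dots,S_{i-1}$ and let $U$ be their union, which has maximum degree at most $\Delta m$. For an embedding of $H$ with image $S_i$, let $N$ be the set of edges of $H$ that are mapped outside $U$. Thus $g<|N|\le2g$.

We first bound the number of components of $H-N$. Fewer than $1/\beta$ of them have more than $\beta h$ vertices; call the others small. A small component $W$ is left by at least $(\Delta-2-2\eta)|W|\ge|W|/2$ edges of $H$, all in $N$. Hence the small components have $w\le4|N|\le\beta h$ vertices in total.

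Suppose that $c_1$ small components are single vertices and $c_2$ are larger, so $w\ge c_1+2c_2$. By sparseness, at least $(\Delta-1-\eta)w$ edges of $H$ meet a small component, and at most $(1+\eta)(w-c_1)$ lie inside one. The difference is in $N$, so
\[
|N|\ge(\Delta-2-2\eta)w+c_1\ge(\Delta-1-4\eta)(c_1+c_2),
\]
where we used $2(\Delta-2)\ge\Delta-1$.

Given $N$, we embed one vertex of each component arbitrarily and reach the other vertices along edges of $U$. The sum of $p^{|S_i\setminus U|}$ over all choices of $S_i$ is therefore at most
\[
2^{\Delta h}(\Delta m)^h\,n^{1/\beta}\max_{|N|>g}\big(n^{1/(\Delta-1-4\eta)}p\big)^{|N|}\le n^{-\eps g/3}.\qedhere
\]
\end{proof}

We can now prove the lower bounds. The two algorithms are given in Sections~\ref{sec:dfs} and~\ref{sec:stable}.

\begin{proof}[Proof of Theorem~\ref{thm:powers}(b)]
Take $L$, $g$ and the targets as in Lemma~\ref{lem:powers}. Every target has at least $\eps n$ vertices, so for large $n$ it has between $\eps n$ and $kn$ edges. Moreover $\log n\ll g\le\eps n/2$. Put $B=n\log(eL)$ and $m=\lceil6kB/(\eps g)\rceil=O(L\log(eL))$. Lemma~\ref{lem:powers} gives $Z_j\le e^B$ for $j\le m$ and $Z_m\le e^{-B}$. Since $mg=O(B)$ and $pB\ll n$, Lemma~\ref{lem:barrier} applies.
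\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:regular}(b)]
Take $\eta$ from Lemma~\ref{lem:regular}, and $\beta\le1$ such that almost every $\Delta$-regular graph is $(\eta,\beta)$-sparse. Set $\delta=\beta/8$, $g=\delta h$, $B=h\log n$ and $m=\lceil6/(\eps\delta)\rceil$. Then $Z_j\le e^B$ for $j\le m$ and $Z_m\le e^{-B}$. As $\ell=\Delta h/2$ and $p\log n\to0$, Lemma~\ref{lem:barrier} applies.
\end{proof}

For clique factors no chains are needed, because distinct factors are far apart.

\begin{proof}[Proof of Theorem~\ref{thm:factors}]
Let $\sigma=M/\ell$. The graph $G\cup G^\sigma$ is a binomial random graph with edge probability at most $2p$. A \emph{trade} of size $t$ is a pair $\mathcal A,\mathcal B$ of $K_r$-factors of the same $rt$ vertices that have no clique in common. We claim that a.a.s.\ $G\cup G^\sigma$ contains no trade of size $1\le t\le1/p$.

There are at most $n^{rt}/t!$ choices for $\mathcal A$. A clique of $\mathcal B$ meets $j$ cliques of $\mathcal A$ for some $2\le j\le r$, and for given $j$ it can be chosen in $O(t^j)$ ways. The number of its edges outside $\mathcal A$ is at least $(j-1)(r-j+1)+\binom{j-1}2\ge r+j-3$. As $tp\le1$, the expected number of trades of size $t$ is at most
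\[
\frac{\big(n^r(2p)^{\binom r2}\big)^t}{t!}\cdot\frac{\big(O(t^2p^{r-1})\big)^t}{t!}\le\Big(O\big(n^rp^{(r-1)(r+2)/2}\big)\Big)^t .
\]
The sum over $t\ge1$ is $o(1)$, which proves the claim.

Two distinct $K_r$-factors that differ in at most $1/p$ edges contain such a trade. So if a $p^{-1}$-stable algorithm succeeds on both $G$ and $G^\sigma$, then, outside an event of probability $o(1)$, it returns the same factor twice. The factor found in $G$ survives in $G^\sigma$ with probability $(1-\sigma(1-p))^\ell\le e^{-M/2}$. By Lemma~\ref{lem:both} the success probability $\pi$ satisfies $\pi^2\le e^{-M/2}+o(1)$, and $M$ is arbitrary.
\end{proof}

\section{Proof of Lemma~\ref{lem:barrier}}\label{sec:barrier}

Suppose that a $g$-stable algorithm succeeds with probability at least $\pi>0$ for infinitely many $n$. Set $C=16+16K(K+2)$, let $M$ be a constant that is large in terms of $C$ and $\pi$, and put
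\[
\sigma=M/\ell,\qquad T=\lceil CB/M\rceil .
\]
Let $G_0=G_{n,p}$, and obtain $G_t$ from $G_{t-1}$ by resampling at rate $\sigma$. This Markov chain is stationary and reversible, and different pairs evolve independently. Run the algorithm with one seed on all of $G_0,\dots,G_T$, and let $A_t$ be its output on $G_t$. Call a step \emph{good} if the algorithm succeeds at both of its ends and the two outputs differ in at most $g$ edges. Let $\mathcal E$ be the event that all $T$ steps are good. We derive contradictory bounds on $\Pr(\mathcal E)$.

\medskip\noindent\emph{Lower bound.}
By Lemma~\ref{lem:both} and stability, a step is good with probability at least $\pi^2/2$. The Blakley--Roy inequality~\cite{BR} states that $\langle u,Q^Tu\rangle\ge\langle u,Qu\rangle^T$ for the $T$-th power of a symmetric matrix $Q$ with nonnegative entries and any nonnegative unit vector $u$. For a fixed seed we apply it with $u(x)=\sqrt{\Pr(G_0=x)}$ and
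\[
Q(x,y)=\frac{\Pr(G_0=x,\,G_1=y)}{u(x)u(y)}\,\one[\text{the step from $x$ to $y$ is good}].
\]
The left side is then the probability of $\mathcal E$, and $\langle u,Qu\rangle$ is the probability of one good step. Averaging over the seed with Jensen's inequality, we get for large $M$
\begin{equation}\label{eq:lower}
\Pr(\mathcal E)\ge(\pi^2/2)^T\ge e^{-B/4}.
\end{equation}

\medskip\noindent\emph{Lifetimes of edges.}
Let $X_e$ be the number of times $t\in\{0,\dots,T\}$ with $e\in G_t$. We claim that for every $t$
\begin{equation}\label{eq:moment}
\E\big[e^{\sigma X_e/4}\mid e\in G_t\big]\le4 .
\end{equation}
Given $e\in G_t$, the past and the future of $e$ are independent. By reversibility it suffices to bound by $2$ the corresponding expectation for the times from $t$ on. Let $\Phi$ be its maximum over $t$.

Note that $p\to0$. The first period of presence ends in each step with probability $a=\sigma(1-p)\ge0.9\sigma$. Its length $Y$ thus satisfies $\E e^{\sigma Y/4}\le a/(a-\sigma/4)<1.4$. Afterwards the edge returns with probability at most $T\sigma p=O(pB/\ell)=o(1)$. By the Markov property $\Phi\le1.4(1+o(1)\Phi)$, so $\Phi\le2$.

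\medskip\noindent\emph{Upper bound.}
Assume that $\mathcal E$ holds. Set $t_0=0$ and $S_0=A_0$. Given $S_0,\dots,S_{i-1}$, let $t_i$ be the first time at which $A_{t_i}$ has more than $g$ edges outside their union, and set $S_i=A_{t_i}$. Since the step to $t_i$ is good, there are at most $2g$ such edges. We stop when $i=m$ or when no such time exists. The result is a $g$-chain $S_0,\dots,S_j$ with $j\le m$ and $S_i\subseteq G_{t_i}$. Its union $U$ satisfies
\[
|U|\le K\ell+2mg\le K(K+2)B .
\]

Fix a chain and times $t_0,\dots,t_j$. For $e\in U$ let $i(e)$ be the first index with $e\in S_{i(e)}$. The event that $e\in G_{t_{i(e)}}$ for all $e\in U$ has probability exactly $p^{|U|}$. Hence the case $j=m$ occurs with probability at most $(T+1)^mZ_m$.

If $j<m$, then every $A_t$ has at least $\ell-g\ge\ell/2$ edges in $U$, so $\sum_{e\in U}X_e\ge T\ell/2$. By \eqref{eq:moment} and Markov's inequality, the conditional probability of this is at most
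\[
4^{|U|}e^{-\sigma T\ell/8}\le e^{2K(K+2)B-CB/8}=e^{-2B}.
\]
Altogether,
\[
\Pr(\mathcal E)\le(T+1)^m\Big(Z_m+e^{-2B}\sum_{j<m}Z_j\Big)\le(m+1)(T+1)^me^{-B}.
\]
As $T=O(n^3)$ and $m\log n\le KB(\log n)/g=o(B)$, this contradicts \eqref{eq:lower}.\qed

\section{Proof of Lemma~\ref{lem:powers}}\label{sec:powers}

The idea is as follows. A new stretch of the path pays a factor $p^k$ per vertex. If we know the rest of the target, each of its vertices comes from a pool of fewer than $p^{-k}$, so new stretches lose weight. The rest of the target runs along old edges and could be costly to describe if these branch often. We show that they branch only near junctions, and that each junction pays an extra factor $p$.

The union of a chain of length at most $m$ has maximum degree at most $d=2k(m+1)$. Since $L\le(\log n)^{1-\eps}$, we have $m\log m=o(\log n)$, that is,
\begin{equation}\label{eq:dm}
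d^{\,m}=n^{o(1)}.
\end{equation}

We represent each target by a sequence $v_1,\dots,v_N$ of distinct vertices. The edges $v_av_b$ with $0<b-a\le k$ are the \emph{back edges} of position $b$. The power of a cycle has in addition at most $k^2$ \emph{closing edges}, between the first $k$ and the last $k$ vertices.

Consider a member $S_i$ of a chain and write $U_i=S_0\cup\dots\cup S_{i-1}$. An edge of $S_i$ is \emph{new} if it is not in $U_i$. The positions $b\le2k$ are \emph{initial}. A position $b>2k$ is
\begin{itemize}
\item \emph{old} if none of its back edges is new,
\item \emph{free} if $v_b$ has distance at least $3$ in $U_i$ from each of $v_{b-2k},\dots,v_{b-1}$,
\item \emph{special} otherwise.
\end{itemize}
Let $f_i$ and $s_i$ be the numbers of free and special positions. A free position has $k$ new back edges, and a special one has at least one. For $i\ge1$ we thus have
\begin{equation}\label{eq:new}
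|S_i\setminus U_i|\ge kf_i+s_i,\qquad f_i\le g,\qquad f_i+s_i\ge g/k-3k .
\end{equation}

A \emph{run} is a maximal interval of free positions. If position $b$ is old, then $v_b$ is a common neighbour of $v_{b-1}$ and $v_{b-2}$ in $U_i$, as $k\ge2$, so position $b-1$ is not free. Hence every run is followed by a special position or ends at $N$, and there are at most $s_i+1$ runs.

Call a vertex \emph{dirty} in $S_i$ if its position is within $k$ of an initial position, a special position, the first position of a run, or $N$. There are $O(s_i+1)$ such vertices. A vertex is \emph{clean} at stage $i$ if it is dirty in none of $S_0,\dots,S_{i-1}$.

\begin{lemma}\label{lem:two}
Let $Q$ be a $k$-clique in $U_i$ whose vertices are clean at stage $i$. Then $Q$ has at most two common neighbours in $U_i$.
\end{lemma}
\begin{proof}
List the edges of $S_0,S_1,\dots$ in turn, position by position and with the closing edges last. An edge is \emph{born} where it first occurs. By the definition of dirty vertices, an edge with a clean endpoint is born at a position $b$ of some $S_h$ such that $b-k,\dots,b$ are all free.

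Consider a triangle of $U_i$ with at least two clean vertices. Each of its edges has a clean endpoint. Let its last edge to be born be $v_av_b$, at position $b$ of $S_h$, and let $z$ be its third vertex. We claim that $z\in\{v_{b-k},\dots,v_{b-1}\}$. If not, then $zv_b$ was born before position $b$, and hence lies in $U_h$. The edge $zv_a$ either lies in $U_h$, so that $v_b$ is within distance $2$ of $v_a$ in $U_h$, or it is a back edge of an earlier position of $S_h$, so that $z$ is one of $v_{b-2k},\dots,v_{b-1}$. Both cases contradict that $b$ is free.

So the triangle lies in $\{v_{b-k},\dots,v_b\}$. As these positions are free, all three edges are back edges born in $S_h$.

Now let $z$ be a common neighbour of $Q$. Every triangle in $Q\cup\{z\}$ has two clean vertices, and any two of these triangles are linked by a sequence of them with shared edges. Hence all edges of $Q\cup\{z\}$ are back edges born in the same $S_h$, and $h$ is determined by any edge of $Q$. Therefore $Q\cup\{z\}$ consists of $k+1$ consecutive vertices of $S_h$. At most two such sets contain $Q$.
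\end{proof}

Let $D_i=O\big(\sum_{h<i}(s_h+1)\big)$ be the number of vertices that are not clean at stage $i$. Call an old position $b$ of $S_i$ \emph{forced} if $b-k,\dots,b-1$ are old too and carry clean vertices. These $k$ vertices then form a clique in $U_i$ with common neighbours $v_{b-k-1}$ and $v_b$. By Lemma~\ref{lem:two}, $v_b$ is determined by the $k+1$ vertices before it. An old position that is not forced comes at most $k$ places after an initial position, a special position or a vertex that is not clean. There are $O(s_i+1+D_i)$ of these.

\begin{proof}[Proof of Lemma~\ref{lem:powers}]
All non-initial positions of $S_0$ are free. So $s_0=0$, and the choices of $S_0$ have total weight at most $n^{O(1)}L^n$.

Let $i\ge1$ and fix $S_0,\dots,S_{i-1}$. We describe a target $S_i$ with $s_i=s$ and $f_i=f$ in five steps.
\begin{enumerate}[(1)]
\item Give $N$, whether $S_i$ is a path or a cycle, and the initial vertices. There are $n^{O(1)}$ choices.

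\item Give the special positions and the first positions of the runs. This determines the type of every position. An $n$-set has at most $x^{-s}e^{xn}$ subsets of size at most $s$, for any $0<x\le1$. With $x=n^{-1/(4k)}$ we get at most $n^{(2s+1)/(4k)}\exp(2n^{1-1/(4k)})$ choices.

\item Give the last $2k$ vertices of every run, or all of its vertices if it is shorter. These are at most $2k(s+1)$ vertices, with at most $n$ choices each.

\item Go through the special and old positions in increasing order. By (1) and (3), the preceding $2k$ vertices are known each time. A special vertex is within distance $2$ of one of them in $U_i$, so it has $O(d^2)$ choices. An old vertex has at most $d$ choices, and at most one if its position is forced. This gives $d^{O(s+1+D_i)}$ choices in total.

\item Give the remaining free vertices. We know all $N-f$ vertices at positions that are not free. By \eqref{eq:new}, the number of choices for each remaining vertex is therefore at most
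\[
n-N+f\le(1-\eps)p^{-k}+g=(1-\eps/2)p^{-k}.
\]
\end{enumerate}

We multiply by $p^{|S_i\setminus U_i|}\le p^{kf+s}$. A vertex given in (5) then contributes at most $1-\eps/2$, and one given in (3) contributes at most $L\le2L(1-\eps/2)$. As $L$ and $d$ are $n^{o(1)}$, the total weight of these $S_i$ is at most
\[
\exp\big(3n^{1-1/(4k)}\big)\cdot\big(n^{1/(2k)+o(1)}p\big)^{s}\,(1-\eps/2)^f\cdot d^{O(D_i)}.
\]
By \eqref{eq:dm}, the last factors satisfy
\[
\prod_{i\le j}d^{O(D_i)}\le\prod_{h<j}\big(d^{O(m)}\big)^{s_h+1}=\prod_{h<j}\big(n^{o(1)}\big)^{s_h+1},
\]
so they can be charged to the earlier steps. Since $p=n^{-1/k+o(1)}$, each special position still contributes at most $n^{-1/(2k)+o(1)}\le1-\eps/2$. We sum over the at most $n^2$ pairs $(s_i,f_i)$ for each $i$ and use \eqref{eq:new} to obtain
\[
Z_j\le n^{O(1)}L^n\Big(\exp\big(4n^{1-1/(4k)}\big)\,(1-\eps/2)^{g/k-3k}\Big)^j .
\]
Finally $g\ge\eps n/(2\log n)$, so the expression in brackets is at most $\exp(-\eps g/(3k))$.
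\end{proof}

\section{Proof of Theorem~\ref{thm:powers}(a)}\label{sec:dfs}

We use depth-first search, as Krivelevich and Sudakov~\cite{KS} did for paths and Cooley et al.~\cite{Cooley} for tight paths. Some care is needed because different queries may share edges. We may assume that $n>(1+\eps)p^{-k}$. Set $\lambda=\log^2n$ and $n_1=\lceil8n/\eps\rceil$.

The algorithm keeps a stack of distinct vertices. The lowest $k$ form the \emph{root}, and every further vertex is adjacent to the $k$ below it. The vertices above the root thus span the $k$-th power of a path, and we stop as soon as there are at least $n-(1+\eps)p^{-k}$ of them. Choosing a root or pushing a vertex creates a \emph{node}, whose \emph{window} is the set of the top $k$ vertices. Let $P$ be the graph formed by the edges found so far and the pairs inside roots. Every window is a clique in $P$. A vertex is \emph{worn} once it has entered the stack $\lambda$ times.

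At a node we go through the vertices $w$ outside the stack. We skip $w$ if it is worn or within distance $2$ of the window in $P$. Otherwise we ask whether $w$ is adjacent to the whole window, and reveal only this answer. If it is, we push $w$ and continue at the new node, which is a \emph{child} of the present one. When no vertices are left, the node \emph{dies} and we return to its parent. If it has no parent, we choose a new root of $k$ unworn vertices that are pairwise non-adjacent in $P$.

We give up if a node gets more than $\lambda$ children, or after $\lfloor(1+\eps/4)n_1p^{-k}\rfloor$ queries. The first of these a.a.s.\ does not happen, since a.a.s.\ no $k$ vertices of $G_{n,p}$ have more than $\lambda$ common neighbours. Until we give up, every vertex lies in $(\log n)^{O(1)}$ windows and has degree $(\log n)^{O(1)}$ in $P$.

\medskip\noindent\emph{There are fewer than $n_1$ positive answers.}
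As long as at most $3n_1$ nodes have been created, there are $O(n/\lambda)=o(p^{-k})$ worn vertices. So new roots can be chosen, only $o(p^{-k})$ vertices are skipped at any node, and each dead node has used at least $(1+\eps/2)p^{-k}$ queries. The number of dead nodes is then at most
\[
\frac{1+\eps/4}{1+\eps/2}\,n_1\le(1-\eps/6)n_1 .
\]
Hence there are at most $(1-\eps/6)n_1+n<n_1$ pushes and at most $n_1$ roots. In particular the number of nodes never reaches $3n_1$.

\medskip\noindent\emph{Each answer is positive with conditional probability at least $(1-o(1))p^k$.}
A query asks for a star $S$ with centre $w$ and leaves $Q$. No edge of $S$ is in $P$, as $w$ was not skipped. Consider an earlier star $S'$, with centre $w'$ and leaves $Q'$, that got a negative answer and shares an edge with $S$. Then either $w'=w$ and $Q'$ meets $Q$, or $w'\in Q$ and $w\in Q'$. There are $(\log n)^{O(1)}$ such stars, and we claim that each has an edge outside $S\cup P$.

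In the first case $Q'\neq Q$, because each new window contains a pair that was not in $P$ before. For $q'\in Q'\setminus Q$ the edge $wq'$ is not in $S$. It is not in $P$ either, as otherwise $w$ would be within distance $2$ of $Q$. In the second case take $q'\in Q'\setminus\{w\}$. The edge $w'q'$ is not in $S$, and for the same reason it is not in $P$.

Condition on the edges found so far. Let $\mathcal N_1$ be the event that all these stars $S'$ are absent, and $\mathcal N_2$ the event that all other stars with a negative answer are absent. Both events are decreasing, and $\mathcal N_2$ is independent of the edges of $S$. As in the proof of Janson's inequality by Boppana and Spencer~\cite{BS}, Harris' inequality gives
\[
\Pr(S\subseteq G\mid\mathcal N_1\cap\mathcal N_2)\ge p^k\,\Pr(\mathcal N_1\mid S\subseteq G,\,\mathcal N_2)\ge p^k\,\Pr(\mathcal N_1\mid S\subseteq G)\ge p^k\big(1-p(\log n)^{O(1)}\big).
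\]

By Chernoff's inequality, the probability of using up all queries while receiving fewer than $n_1$ positive answers is $o(1)$. So a.a.s.\ the algorithm stops with the required path.\qed

\section{Proof of Theorem~\ref{thm:regular}(a)}\label{sec:stable}

We only use that $H$ is connected and $\Delta$-regular. Following \cite{CFNS,AB}, we set aside some short paths so that the rest of $H$ becomes $(\Delta-1)$-degenerate. Almost all of the rest is then embedded by a local rule, which makes the algorithm stable. The remaining $o(h)$ vertices can be embedded in any way.

We may assume that $\eps\le1/\Delta$. Put $p_0=n^{-1/(\Delta-1)+\eps}/(2\Delta+3)$, so that $np_0^{\Delta-1}\ge n^\eps$. Using the seed we attach to every pair $uv$, separately, $2\Delta+3$ independent indicators of mean $p_0$ that vanish unless $uv\in G$. One of them defines a graph $\Gamma$. The others define \emph{arrows} $u\to v$ and $v\to u$ in each of $\Delta+1$ colours. Fix a proper edge colouring of $H$ with these colours. Given the images of some neighbours of $x\in V(H)$, a vertex $v$ is a \emph{candidate} for $x$ if the image of each such neighbour $y$ sends an arrow to $v$ in the colour of $xy$.

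\medskip\noindent\emph{Preparing $H$.}
Let $q=\lceil2/\eps\rceil+2$, and let $R\to\infty$ so slowly that $a=\Delta^{R(\Delta+1)+1}$ satisfies $a^4\le\log n$. Take a maximal set of vertices of $H$ at pairwise distance more than $R$, and start a geodesic path on $q$ vertices at each of them. These paths are induced, disjoint and joined by no edges. There are $O(h/R)=o(h)$ of them, and every vertex is within distance $R$ of one.

Order the other vertices by decreasing distance from the paths, breaking ties by the classes of a proper $(\Delta+1)$-colouring of the vertices. Each then has at most $\Delta-1$ earlier neighbours, its \emph{parents}. The \emph{ancestors} of $x$ are $x$ itself and the ancestors of its parents. Every vertex has at most $a$ ancestors and is an ancestor of at most $a$ vertices.

\medskip\noindent\emph{The local rule.}
Split $[n]$ into halves $V_1$ and $V_2$. The seed assigns to each $x$ an independent random order of $V_1$. Going through the vertices outside the paths, let $\psi(x)$ be the first candidate in this order, given the images of the parents of $x$. By a union bound over all possible images of the parents, a.a.s.\ candidates always exist. The map $\psi$ preserves edges but need not be injective.

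Fix $x\ne y$ and expose the images of their ancestors in order. Until two images coincide, each step looks at new arrows only, so its image is uniform among the vertices of $V_1$ other than the images of the parents. Hence $\Pr(\psi(x)=\psi(y))=O(a^2/n)$. Call a vertex \emph{bad} if one of its ancestors shares its image with another vertex. The expected number of bad vertices is $O(a^3h^2/n)=o(h)$. We keep $\psi$ on the vertices that are not bad.

Now let $\psi'$ be the map obtained from $G^\sigma$, where $\sigma=M/\ell$. If $\psi(x)\ne\psi'(x)$, then some ancestor $z$ of $x$ has different images although its parents do not. The earlier of these two images in the order of $z$ is a candidate in only one of the two runs. So in one run, a pair joining the image of $z$ to that of a parent was resampled. The set of resampled pairs is independent of each run taken alone, and thus $\Pr(\psi(x)\ne\psi'(x))\le2\Delta a\sigma$.

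The expected number of differences is therefore $O(aM)=o(h)$. Together with the bounds on the bad vertices and the paths, this shows that the algorithm is $o(h)$-stable, however the embedding is completed.

\medskip\noindent\emph{Completing the embedding.}
We embed the bad vertices, in order, and then the paths into unused vertices of $V_2$. At least $n/3$ of these are always available. As all images are now distinct, every vertex of $H$ looks at arrows that have not been exposed. A bad vertex has at most $\Delta-1$ embedded neighbours, so it lacks a candidate with probability at most $\exp(-n^\eps/3)$.

For the paths we use two properties that $\Gamma$ has a.a.s., by Chernoff's inequality and a union bound.
\begin{enumerate}[(i)]
\item If $|W|\ge n/(5q)$, then all but $O(1/p_0)$ vertices outside $W$ have at least $np_0/(10q)$ neighbours in $W$.
\item Any disjoint sets $X,Y$ are joined by $O\big(p_0|X||Y|+(|X|+|Y|)\log n\big)$ edges.
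\end{enumerate}
To embed a path $x_1\dots x_q$, split the unused part of $V_2$ into sets $W_1,\dots,W_q$ of size at least $n/(4q)$. For $j=q-1,\dots,1$ delete from $W_j$ the vertices with fewer than $np_0/(10q)$ neighbours in what is left of $W_{j+1}$. By (i), all sets keep at least $n/(5q)$ vertices. By (ii), every $X\subseteq W_j$ now has $\Omega(\min\{n,|X|np_0/\log n\})$ neighbours in $W_{j+1}$.

A vertex is a candidate for $x_1$ or $x_q$ with probability $p_0^{\Delta-1}$, and for an inner vertex with probability $p_0^{\Delta-2}$, independently of $\Gamma$. Let $X_1$ be the set of candidates for $x_1$ in $W_1$. Let $X_{j+1}$ be the set of candidates for $x_{j+1}$ in $W_{j+1}$ that have a $\Gamma$-neighbour in $X_j$. With probability $1-\exp(-\Omega(n^\eps))$ we have $|X_1|=\Omega(n^\eps)$ and
\[
|X_{j+1}|=\Omega\big(\min\{np_0^{\Delta-2},\,|X_j|\,n^\eps/\log n\}\big)\qquad\text{for }1\le j\le q-2 .
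\]
By the choice of $q$ this gives $|X_{q-1}|=\Omega(np_0^{\Delta-2})=\Omega(n^\eps/p_0)$. Hence $X_{q-1}$ has $\Omega(n)$ neighbours in $W_q$, and $X_q$ is nonempty with probability $1-\exp(-\Omega(n^\eps))$. Tracing back from a vertex of $X_q$ embeds the path. A union bound over the bad vertices and the paths completes the proof.\qed

\end{document}
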